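\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cw}{\operatorname{cw}}

\title{The Circular Width of Knots with Five Simple Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic knot bounds at most five disjoint, non-parallel genus one Seifert surfaces. Eudave-Mu\~noz, Guzm\'an-Trist\'an, Manjarrez-Guti\'errez, and Ram\'irez-Losada studied the knots for which five such surfaces cut the exterior into simple pairs whose consecutive power curves meet once. They showed that the circular width of such a knot is $(3,3)$ or $(3,3,3)$, and they conjectured that the second value never occurs. We prove this conjecture. We also show that two of the five Seifert surfaces always form a genus two Heegaard surface for $S^3$.
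\end{abstract}

\maketitle

\section{The main results, context, and a problem}

Let $K$ be a genus one knot in $S^3$ with exterior $E(K)$, and call a genus one Seifert surface for $K$ a \emph{Seifert torus}. Five disjoint Seifert tori $T_1,\dots,T_5$, indexed cyclically mod $5$, cut $E(K)$ into regions $R_1,\dots,R_5$, where $R_i$ lies between $T_i$ and $T_{i+1}$. A region is a \emph{simple pair} if it is a thickened once-punctured torus with a solid torus attached along a non-separating curve that winds $q_i\geq 2$ times around the solid torus. This curve has a parallel copy on each of $T_i$ and $T_{i+1}$, and these copies are the \emph{power curves} of $R_i$. (See Section~\ref{sec:simple}.)

Let us say the tori form a \emph{simple pentagon} for $K$ if every region is a simple pair and, on every $T_i$, the power curves of $R_{i-1}$ and $R_i$ meet transversally in one point. Then $\bdry R_i$ also carries a power curve $\alpha_i\subset T_i$ of $R_{i-1}$ and a power curve $\beta_i\subset T_{i+1}$ of $R_{i+1}$. Let $p_i$ be the order of the group $H_1(R_i)/\langle \alpha_i,\beta_i\rangle$.

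\begin{theorem}\label{thm:small}
Every simple pentagon has a region $R_i$ with $p_i=1$ and $q_i\in\{2,3\}$.
\end{theorem}

Grouping this region with its two neighbors divides the exterior into two pieces that are easy to describe.

\begin{theorem}\label{thm:main}
Suppose $K$ has a simple pentagon. Then for some $i$ the following hold.
\begin{enumerate}
\item The tori $T_{i-1}$ and $T_{i+2}$ cut $E(K)$ into two genus two handlebodies. Joined along $K$, they form a Heegaard surface for $S^3$.
\item Each of these handlebodies contains a genus two Seifert surface for $K$ that splits it into two compression bodies, one built on $T_{i-1}$ and the other on $T_{i+2}$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:width}
If $K$ has a simple pentagon, then $E(K)$ has circular width $(3,3)$.
\end{cor}

\subsection{The circular width conjecture}

Motivated by a question of Motegi about the number of tori that Dehn surgery can create, Tsutsumi showed that a hyperbolic knot has at most seven disjoint, non-parallel Seifert tori \cite{tsutsumi}. Valdez-S\'anchez lowered the bound to five and showed that five is attained \cite{valdez}. He later described the Kakimizu complexes of genus one hyperbolic knots \cite{valdezkakimizu}. Related knots with large toroidal surgeries were found by Eudave-Mu\~noz--Teragaito \cite{et}.

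Circular width, introduced by Manjarrez-Guti\'errez \cite{manjarrez}, measures how far a knot is from being fibered; see Section~\ref{sec:width}. For the knots considered here it was known to take one of two values.

\begin{theorem}[Eudave-Mu\~noz--Guzm\'an-Trist\'an--Manjarrez-Guti\'errez--Ram\'irez-Losada, Theorem~1.4 of \cite{egmr}]\label{thm:egmr}
If a genus one knot $K$ has a simple pentagon, then $K$ is hyperbolic and $\cw(E(K))$ is $(3,3)$ or $(3,3,3)$.
\end{theorem}

These authors construct families of knots with simple pentagons. All of them have the smaller width, which led to the following conjecture.

\begin{conj}[Section~1 of \cite{egmr}]\label{conj:width}
No knot with a simple pentagon has circular width $(3,3,3)$.
\end{conj}

Corollary~\ref{cor:width} proves Conjecture~\ref{conj:width}.

\begin{remark}\
\begin{enumerate}
\item As in \cite{valdez}, we intersect the Seifert tori with a planar surface obtained from Gabai's thin position \cite{gabai}. We then count with weights, in the manner of Gersten's weight test \cite{gersten}. The new ingredients are the choice of weights and the estimate of Lemma~\ref{lem:weight}, which applies to every face however complicated.
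\item The splittings in Theorem~\ref{thm:main}(2) are relative versions of the genus two splittings of toroidal manifolds described by Kobayashi \cite{kobayashi}. His classification is also the source of the lower bound in Theorem~\ref{thm:egmr}.
\end{enumerate}
\end{remark}

The authors of \cite{egmr} make a second, stronger conjecture: their families contain every hyperbolic knot with five disjoint, non-isotopic Seifert tori. We do not prove that conjecture. To extend Corollary~\ref{cor:width} to all such knots, it would be enough to solve the following.

\begin{prob}
Show that any five disjoint, non-parallel Seifert tori for a hyperbolic knot form a simple pentagon.
\end{prob}

\section{The basics}

\subsection{Arcs and curves}

Let $T$ be a once-punctured torus. For an essential arc $e$ and a non-separating curve $\gamma$ in $T$, write $\iota(e,\gamma)$ for their minimal intersection number, where the ends of $e$ may slide along $\bdry T$. It equals the absolute value of their algebraic intersection number. If $\iota(e,\gamma)=0$, then $T$ cut along $e$ is an annulus with core $\gamma$. Therefore, for disjoint essential arcs $e$ and $e'$,
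\begin{equation}\label{eq:disjoint}
\iota(e,\gamma)=0 \quad\text{implies}\quad \iota(e',\gamma)\leq 1 .
\end{equation}

A simple closed curve on the boundary of a handlebody $H$ is \emph{primitive} if it represents a member of a free basis of $\pi_1(H)$. Equivalently, it crosses the boundary of some disk in $H$ exactly once; see \cite{gordon}. If $B$ is an annular neighborhood of a primitive curve, then $H$ is $B\times I$ with $1$--handles attached. So gluing a solid torus to $H$ along $B$ gives a handlebody of the same genus.

\subsection{Simple pairs}\label{sec:simple}

We follow the terminology of \cite{valdez,egmr}. Let $\delta$ be a non-separating curve in $T$, and let $B$ be an annular neighborhood of $\delta\times\{0\}$ in $T\times\{0\}$. A simple pair is a region of the form
\[ R=(T\times I)\cup_B V, \]
where $V$ is a solid torus around which $B$ winds $q\geq2$ times, and $R\cap\bdry E(K)=\bdry T\times I$. Its two Seifert tori, which we call $T_-$ and $T_+$ in either order, are $T\times\{1\}$ and the surface obtained from $T\times\{0\}$ by exchanging $B$ for the complementary annulus in $\bdry V$. The power curves are $\delta\times\{1\}$ and the core of that annulus. We write $\delta$ for both. The region $R$ may also be obtained from $T\times I$ by Dehn surgery on $\delta\times\{1/2\}$, so $V$ may be placed on whichever side is convenient.

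When discussing curves on $\bdry R$, we shrink the annulus $\bdry T\times I$ to a curve $J$, so that $\bdry R=T_-\cup_J T_+$.

Choose an essential arc $\lambda\subset T$ with $\lambda\times\{0\}$ disjoint from $B$, and put $D=\lambda\times I$. Cutting $R$ along the disk $D$ leaves a solid torus $W$. The boundary of $W$ consists of two copies $D_1,D_2$ of $D$ and the annuli $A_-,A_+$ obtained by cutting $T_-,T_+$. The curve $J$ is cut into arcs $J_1,J_2$, where $J_k$ has both ends on $D_k$. Set $Z_k=D_k\cup J_k$. Going once around the torus $\bdry W$ transversally to $\delta$, we pass through
\[ Z_1,\quad A_-,\quad Z_2,\quad A_+ \]
in this cyclic order. An arc in $A_\pm$ is \emph{spanning} if it joins $Z_1$ to $Z_2$. The core of $A_\pm$ is $\delta$, which has algebraic intersection number $\pm q$ with a meridian of $W$.

Now suppose $R$ is a region of a simple pentagon. Let $\alpha\subset T_-$ and $\beta\subset T_+$ be the power curves of its neighbors, and let $p$ be the order of $H_1(R)/\langle\alpha,\beta\rangle$.

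\begin{lemma}\label{lem:words}
There is a free basis $x,y$ of $\pi_1(R)$ such that, up to conjugacy and inversion,
\[ \delta=x^q,\qquad \alpha=y,\qquad \beta=yx^p. \]
Moreover $p$ is a positive integer coprime to $q$.
\end{lemma}

\begin{proof}
Let $x$ be a generator of $\pi_1(W)$. Since $\alpha$ and $\beta$ each meet $\delta$ once, each may be isotoped to cross $\bdry D$ once. Hence $x$ and $y=\alpha$ form a basis, and with a suitable orientation $\beta$ is conjugate to $yx^m$ for some $m$. Inverting $x$ if necessary, assume $m\geq0$. The map $H_1(\bdry R)\to H_1(R)$ is onto, and its image is generated by $\delta,\alpha,\beta$. Thus $\gcd(m,q)=1$. As $q\geq2$, we have $m\neq0$, and then $m=p$.
\end{proof}

\subsection{Circular width}\label{sec:width}

A \emph{circular decomposition} of $E(K)$ is a cyclically ordered collection of disjoint surfaces $F_1,S_1,\dots,F_n,S_n$. Each consists of a Seifert surface for $K$ and possibly some closed components. The region between $F_j$ and $F_{j+1}$ is required to be split by $S_j$ into two compression bodies, with negative boundaries $F_j$ and $F_{j+1}$ and with vertical boundaries in $\bdry E(K)$.

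If $S_j$ is connected of genus $g\geq1$, its complexity is $2g-1$. In general one sums over the components of positive genus. The width of the decomposition is the list of the complexities of the $S_j$ in non-increasing order. The \emph{circular width} $\cw(E(K))$ of a non-fibered knot is the least such list in the lexicographic order \cite{manjarrez,egmr}. In particular $(3)<(3,3)<(3,3,3)$.

\subsection{Thin position}

We use the following consequence of thin position; see also \cite[Section~1]{gl}.

\begin{lemma}[Gabai, Lemma~4.4 of \cite{gabai}]\label{lem:gabai}
Let $K$ be a non-trivial knot in $S^3$, and let $F\subset E(K)$ be a properly embedded surface whose boundary is a non-empty union of longitudes. After an isotopy of $F$, there is a sphere $\widehat Q$ meeting $K$ transversally in a non-empty set such that the planar surface $Q=\widehat Q\cap E(K)$ has these properties: $Q$ is transverse to $F$, each component of $\bdry Q$ meets each component of $\bdry F$ once, and every arc of $Q\cap F$ is essential in $F$. \qed
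\end{lemma}

\section{The main arguments}

\subsection{Weights}

Let $R$ be a region of a simple pentagon, with the notation of Section~\ref{sec:simple}. For an essential arc $e$ in $T_-$ or $T_+$, set $u(e)=\iota(e,\delta)$. Set $v(e)=\iota(e,\alpha)$ if $e\subset T_-$, and $v(e)=\iota(e,\beta)$ if $e\subset T_+$. Define the \emph{weight} of $e$ in $R$ by
\[
w_R(e)=\begin{cases} 1 & \text{if } u(e)>v(e),\\ 3 & \text{if } u(e)=v(e),\\ 5 & \text{if } u(e)<v(e). \end{cases}
\]
The numbers $u(e)$ and $v(e)$ are never both zero. We will use two special cases:
\begin{equation}\label{eq:values}
w_R(e)=5 \ \text{ if } u(e)=0, \qquad w_R(e)=1+2\min\{v(e),2\} \ \text{ if } u(e)=1.
\end{equation}
When an arc $e\subset T_i$ is viewed from the other adjacent region, $u$ and $v$ trade places. Hence
\begin{equation}\label{eq:six}
w_{R_{i-1}}(e)+w_{R_i}(e)=6.
\end{equation}

A \emph{polygon} in $R$ is a properly embedded disk $f$ whose boundary crosses $J$ and is cut by $J$ into essential arcs of $T_-$ and $T_+$. These arcs are the \emph{sides} of $f$. They alternate between $T_-$ and $T_+$, so their number is even. The weight $w(f)$ is the sum of their weights in $R$.

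Call a polygon \emph{straight} if it is disjoint from $D$ and all of its sides are spanning arcs of $A_\pm$.

\begin{lemma}\label{lem:straight}
A straight polygon has $q$ sides in each of $T_-$ and $T_+$. Every side $e$ has $u(e)=1$, and $\sum_e v(e)\geq p$.
\end{lemma}

\begin{proof}
Let $f$ be a straight polygon. With a suitable orientation of $\bdry f$, all of its sides in $A_-$ run from $Z_1$ to $Z_2$, and all of its sides in $A_+$ run from $Z_2$ to $Z_1$. So $\bdry f$ is essential in $\bdry W$. It is therefore a meridian of $W$, and it crosses each annulus $q$ times. A spanning arc crosses $\delta$ once.

Algebraic intersection with $f$ defines a homomorphism $\phi\colon H_1(R)\to\Z$ with $\phi(x)=\pm1$. Lemma~\ref{lem:words} now gives
\[ p=|\phi(\beta)-\phi(\alpha)|\leq|\phi(\alpha)|+|\phi(\beta)|\leq\sum_e v(e). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:weight}
If $p+q\geq5$, then every polygon in $R$ has weight at least $10$.
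\end{lemma}

\begin{proof}
Let $f$ be a polygon. Its sides are essential, so $\bdry f$ meets $J$ minimally in $\bdry R$, as does $\bdry D$. Isotope $f$ so that $\bdry f$ meets both $J$ and $\bdry D$ minimally and misses $J\cap\bdry D$. This does not change the proper isotopy classes of the sides, since a minimal position of $\bdry f$ with respect to $J$ is unique up to isotopy. As $R$ is irreducible, we may also assume that $f\cap D$ contains no circles.

A side that is disjoint from $D$ and not spanning has $u=0$, and so has weight $5$.

\smallskip
\noindent\emph{Case 1: $f\cap D=\emptyset$.}
The number of spanning sides is even, because each one passes between $Z_1$ and $Z_2$. Hence the number of non-spanning sides is also even. If it is not zero, then $w(f)\geq10$.

Otherwise $f$ is straight. By Lemma~\ref{lem:straight} and \eqref{eq:values},
\[ w(f)=2q+2s, \qquad\text{where } s=\sum_e\min\{v(e),2\} \quad\text{and}\quad \sum_e v(e)\geq p. \]
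If $p\leq2$, then $s\geq p$ and $w(f)\geq2(p+q)\geq10$. Suppose $p\geq3$. Then $s\geq3$ unless a single side $e$ has $v(e)\geq3$ and all the other sides have $v=0$. That exception contradicts \eqref{eq:disjoint}, since the torus containing $e$ contains $q\geq2$ sides. Thus $w(f)\geq4+6=10$.

\smallskip
\noindent\emph{Case 2: $f\cap D\neq\emptyset$.}
Let $f'$ be an outermost subdisk cut from $f$ by an arc of $f\cap D$, and let $\omega'=f'\cap\bdry f$. View $f'$ as a disk in $W$. Its boundary is the union of $\omega'$ and an arc in one copy of $D$, say $D_1$. The curve $J$ cuts $\omega'$ into \emph{pieces}. All but the first and last pieces are whole sides of $f$.

\begin{claim*}
Either $\omega'$ contains a whole side of weight $5$, or $\omega'$ contains a string of consecutive whole sides of total weight at least $4$ that has a further piece of $\omega'$ at each end.
\end{claim*}

To prove the claim, assume that no whole side in $\omega'$ has weight $5$. Then every piece is spanning, except possibly the first and the last.

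Suppose that no piece is spanning. Then $\bdry f'$ lies in the open annulus $\bdry W-Z_2$. The core of this annulus represents $x^q\neq1$, so $\bdry f'$ bounds a disk in the annulus. This disk contains one of the two halves into which $\bdry f'$ cuts $D_1$. Removing that half leaves a bigon in $\bdry R$ between $\omega'$ and $\bdry D$, contrary to minimality.

So there are spanning pieces, and they are consecutive. As in Lemma~\ref{lem:straight}, they all travel in the same direction around $\bdry W$. Hence $\bdry f'$ is a meridian of $W$, and there are exactly $2q$ spanning pieces $s_1,\dots,s_{2q}$. We take $s_2,\dots,s_{2q-1}$ as our string. If $q\geq3$, it has at least four sides, so its weight is at least $4$.

If $q=2$, then $p\geq3$. Suppose the string $s_2,s_3$ has weight less than $4$. Then $v(s_2)=v(s_3)=0$ by \eqref{eq:values}. The arc $s_2\cup s_3$ and its complement in $\bdry f'$ are disjoint arcs running across the annulus $\bdry W-Z_2$. Isotope the second arc in the complement of the first, fixing its ends and passing over $D_1$ if necessary, until it meets $Z_1$ in just one point of $J_1$. The resulting meridian of $W$ bounds a straight polygon that has $s_2$ and $s_3$ among its four sides. One of $s_2,s_3$ lies in $T_-$ and the other in $T_+$, so by \eqref{eq:disjoint} the remaining two sides have $v\leq1$. Lemma~\ref{lem:straight} then gives $p\leq2$, a contradiction. This proves the claim.

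There is a second outermost subdisk $f''$, and the arc $\omega''=f''\cap\bdry f$ has interior disjoint from $\omega'$. Apply the claim to both. In either alternative, each arc contains whole sides of total weight at least $4$. If both arcs contain a side of weight $5$, then $w(f)\geq10$.

Otherwise one of them, say $\omega'$, contains a string as in the claim. The side of $f$ just before the string and the side just after it each contain a piece of $\omega'$, so neither is contained in $\omega''$. They are distinct, since a whole side in $\omega''$ lies between them. Therefore $w(f)\geq4+4+1+1=10$.
\end{proof}

\subsection{Counting on a level sphere}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that $p_i+q_i\geq5$ for every $i$. Apply Lemma~\ref{lem:gabai} to $F=T_1\cup\dots\cup T_5$ to obtain $Q\subset\widehat Q$. The $T_i$ are minimal genus Seifert surfaces, so they are incompressible. Since $E(K)$ is irreducible, an innermost disk argument removes all circles of $Q\cap F$ that bound disks in $Q$, without changing the arcs.

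Form a graph on the sphere $\widehat Q$ whose vertices are the disks of $\widehat Q-Q$ and whose edges are the arcs of $Q\cap F$. Let $n$ be the number of vertices. Every vertex has valence $5$, so there are $5n/2$ edges. Let $d$ be the number of faces that are disks. All other faces have non-positive Euler characteristic, so
\begin{equation}\label{eq:euler}
2\leq n-\frac{5n}{2}+d .
\end{equation}

A disk face contains no circle of $Q\cap F$. It therefore lies in a single region $R_i$, where it is a polygon. By Lemma~\ref{lem:weight} it has weight at least $10$. On the other hand, \eqref{eq:six} shows that each edge contributes at most $6$ to the sum of the weights of the disk faces. Thus
\[ 10d\leq 6\cdot\frac{5n}{2}, \]
so $d\leq 3n/2$. This contradicts \eqref{eq:euler}.

Hence $p_i+q_i\leq4$ for some $i$. Since $q_i\geq2$, and $p_i$ is positive and coprime to $q_i$, the pair $(p_i,q_i)$ is $(1,2)$ or $(1,3)$.
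\end{proof}

\subsection{Splitting a union of regions}

Let $H$ be a $3$--manifold whose boundary consists of once-punctured tori $S_-$ and $S_+$ and an annulus joining them. Let $\alpha\subset S_-$ and $\beta\subset S_+$ be non-separating curves with annular neighborhoods $B_\alpha$ and $B_\beta$. Glue solid tori $V_\alpha$ and $V_\beta$ to $H$ along these annuli, each annulus winding a non-zero number of times around its solid torus. This produces
\[ \widehat H=H\cup V_\alpha\cup V_\beta. \]
The gluing turns $S_\pm$ into once-punctured tori $\widehat S_\pm\subset\bdry\widehat H$.

\begin{lemma}\label{lem:split}
Suppose $H'=H\cup V_\alpha$ is a genus two handlebody in which $\beta$ is primitive. Then $\widehat H$ is a genus two handlebody. Moreover, a once-punctured genus two surface splits $\widehat H$ into compression bodies $C_-$ and $C_+$, where $C_\pm$ is $\widehat S_\pm\times I$ with one $1$--handle attached.
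\end{lemma}

\begin{proof}
The first statement holds because $\widehat H$ is obtained from $H'$ by gluing a solid torus along a primitive curve.

Choose an annulus $B'\subset S_+$ that is parallel to $B_\beta$ and disjoint from it. Let $G$ be the twice-punctured torus obtained by removing the interior of $B'$ from $\bdry H'$. Take a collar $G\times I$ of $G$ in $H'$ with $\bdry G\times I\subset B'$, and let $H''$ be the closure of its complement in $H'$. Then $H''$ is a copy of $H'$. It meets $\bdry\widehat H$ in a single annulus $B''\subset B'\subset\widehat S_+$, whose core is primitive in $H''$. Let $C_+$ be a regular neighborhood of $\widehat S_+\cup H''$ in $\widehat H$, and let $C_-$ be the closure of its complement.

Since $H''$ is $B''\times I$ with one $1$--handle attached, $C_+$ is $\widehat S_+\times I$ with one $1$--handle attached. Its frontier $C_+\cap C_-$ is thus a genus two surface whose one boundary component is parallel to $\bdry\widehat S_+$.

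The pair $(C_-,\widehat S_-)$ is homeomorphic to $((G\times I)\cup V_\beta,\widehat S_-)$. The closure of $G-\widehat S_-$ is a pair of pants, in which $B_\beta$ is parallel to a component of $\bdry G$. So $G$ is a regular neighborhood of the union of $\widehat S_-$, the annulus $B_\beta$, and an arc joining them. It follows that $C_-$ is the boundary connected sum of $\widehat S_-\times I$ and the solid torus $(B_\beta\times I)\cup V_\beta$, taken along a disk disjoint from $\widehat S_-$. This is $\widehat S_-\times I$ with one $1$--handle attached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:small}, choose $i$ with $p_i=1$. The tori $T_{i-1}$ and $T_{i+2}$ cut $E(K)$ into
\[ X=R_{i-1}\cup R_i\cup R_{i+1} \qquad\text{and}\qquad X'=R_{i+2}\cup R_{i+3}. \]
We check that Lemma~\ref{lem:split} applies to both.

Describe $R_{i-1}$ and $R_{i+1}$ with their solid tori on the sides away from $R_i$, and absorb their product parts into $R_i$. This presents $X$ as $\widehat H$ with $H=R_i$, $\alpha=\alpha_i$, and $\beta=\beta_i$. By Lemma~\ref{lem:words}, $\alpha=y$ and $\beta=yx$. Since $\alpha$ is primitive, $H\cup V_\alpha$ is a genus two handlebody. Its fundamental group has a basis $x,z$, where $z$ is the core of $V_\alpha$ and $y=z^{q_{i-1}}$. In this basis $\beta=z^{q_{i-1}}x$, which is primitive.

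In the same way, $X'$ is $\widehat H$ with $H=T_{i+3}\times I$, where $\alpha$ and $\beta$ are the power curves of $R_{i+2}$ and $R_{i+3}$ placed on opposite ends of the product. These curves meet once in $T_{i+3}$, so they form a basis of $\pi_1(H)$. Again $H\cup V_\alpha$ is a genus two handlebody, and now the core of $V_\alpha$ and $\beta$ form a basis of its fundamental group.

Lemma~\ref{lem:split} shows that $X$ and $X'$ are handlebodies, and it supplies the two genus two Seifert surfaces of statement (2). Finally, extend $T_{i-1}$ and $T_{i+2}$ radially to $K$. They cut the tubular neighborhood of $K$ into two solid tori, which are attached to $X$ and $X'$ along longitudinal annuli. So their union bounds a handlebody on each side.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Take $F_1=T_{i-1}$ and $F_2=T_{i+2}$, and let $S_1$ and $S_2$ be the genus two Seifert surfaces of Theorem~\ref{thm:main}. This is a circular decomposition of width $(3,3)$, so $\cw(E(K))\leq(3,3)$. Theorem~\ref{thm:egmr} gives equality.
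\end{proof}

\end{document}
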